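# Exact Relations and Model-Independent Inversion for the Single Transverse-Spin Asymmetry in Open Charm Production at an Electron-Ion Collider

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the inverse problem for the twist-3 single transverse-spin asymmetry (SSA) in $ep^\uparrow\to eDX$ at leading order, keeping the charm mass. The four three-gluon correlation functions and their derivatives enter only through three combinations for each charge-conjugation parity. At the quark level, therefore, only three of the five azimuthal structure functions are linearly independent, and we give the complete set of constraints on them. Two of the structure functions, measured for $D$ and $\bar D$ at large transverse momentum, determine all four correlation functions and predict the other three. We also construct weighted asymmetries that separate the correlation functions and depend on fragmentation only through one overall constant. No model of the correlation functions is needed.

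## 1 Introduction

Open charm in semi-inclusive deep inelastic scattering (SIDIS) comes mainly from photon-gluon fusion, so its SSA probes three-gluon correlations in the polarized nucleon [2]. The complete leading-order (LO) cross section [3,4] contains five azimuthal structures and four functions, $O(x,x)$, $O(x,0)$, $N(x,x)$ and $N(x,0)$, together with their derivatives. Beppu, Koike, Tanaka and Yoshida [1] evaluated it for an Electron-Ion Collider (EIC) in two models with $O(x,x)=O(x,0)$. They found asymmetries of several percent and argued that the kinematic dependence carries information on all four functions.

The same functions appear in $p^\uparrow p\to DX$ [5], in Drell-Yan and direct-photon production [6], and in light-hadron production [7]. More recent work treats $J/\psi$ production [8] and the weighted Sivers asymmetry for light hadrons [9], and global fits of twist-3 distributions have begun [10]. To our knowledge, however, it has not been shown that open charm data fix the four functions uniquely. Nor have we found an inversion formula, or a test of the mechanism that holds whatever these functions are.

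This paper supplies all three. Our input is the master formula of [4]. We combine it with the fact that the Born amplitude is a transverse derivative of the photon light-cone wave function, a structure familiar from small-$x$ dijet production [11] which we derive here for general $x$. The new step is to map the transverse-momentum plane onto a sphere, on which this wave function is linear. Throughout, "exact" means that no approximation is made beyond the LO twist-3 factorization formula.

## 2 The LO QCD formula in terms of three gluonic combinations

We use the frame and variables of [1]: $S_{ep}$, $Q^2$, $x_{bj}$, $z_f$, $q_T=P_{h\perp}/z_f$ and $\cosh\psi=2x_{bj}S_{ep}/Q^2-1$. The lepton plane, the meson and the nucleon spin have azimuths $\phi$, $\chi$ and $\Phi_S$, and $\phi_h=\phi-\chi$, $\phi_S=\phi-\Phi_S$. With $[d\omega]=dx_{bj}dQ^2dz_fdq_T^2d\phi\,d\chi$,

$$
\begin{aligned}
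\frac{d^6\Delta\sigma}{[d\omega]}={}&\sin(\phi_h-\phi_S)\,({\cal F}_1+{\cal F}_2\cos\phi_h+{\cal F}_3\cos2\phi_h)\\
&+\cos(\phi_h-\phi_S)\,({\cal F}_4\sin\phi_h+{\cal F}_5\sin2\phi_h),\\
\frac{d^6\sigma^{\rm unpol}}{[d\omega]}={}&\sigma_1^U+\sigma_2^U\cos\phi_h+\sigma_3^U\cos2\phi_h .
\end{aligned}\tag{1}
$$

Half the sum ($+$) and half the difference ($-$) of the spin-dependent $D$ and $\bar D$ cross sections obey the same formula. Each involves one fragmentation function $D$ and two gluonic functions $A$, $B$:

$$
\begin{aligned}
(+):&\quad D=D_c+D_{\bar c},&A&=N(x,x),&B&=-N(x,0),\\
(-):&\quad D=D_c-D_{\bar c},&A&=O(x,x),&B&=O(x,0).
\end{aligned}\tag{2}
$$

We treat both cases together, at a fixed factorization scale. We assume that $A$ and $B$ are continuously differentiable for $x>0$ and vanish for $x\ge1$. We also assume that $D(\zeta)$ is locally integrable on $(0,1]$, does not vanish on any interval $(1-\delta,1)$, and has finite nonzero moments $D_j=\int_0^1d\zeta\,\zeta^jD(\zeta)$ for $j\ge1$. The unpolarized cross section involves $D_c+D_{\bar c}$.

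The fragmenting quark has mass $m>0$, momentum fraction $z=z_f/\zeta$ (called $\hat z$ in [1]) and transverse momentum $\mathbf k$, with $k=zq_T$. Put $\bar z=1-z$ and

$$
\varepsilon^2=z\bar zQ^2+m^2,\qquad \Delta=k^2+\varepsilon^2,\qquad c=\frac{\varepsilon^2-k^2}{\Delta},\qquad s=\frac{2\varepsilon k}{\Delta}.\tag{3}
$$

Then $c^2+s^2=1$, and the unobserved antiquark is on shell when $x=x_{bj}\Delta/(z\bar zQ^2)$.

Let $M_i$ be the $\gamma^*g\to c\bar c$ amplitude for transverse gluon polarization $i$, without couplings and color. Define

$$
H_{ij}=\delta\!\left(\frac{\Delta-z\bar zQ^2x/x_{bj}}{z^2Q^2}\right){\rm Re}\sum M_iM_j^*,
$$

where the sum covers the quark spins and the contraction with the leptonic tensor $L^{\mu\nu}/Q^2$. The unpolarized cross section and the master formula (Eqs. (22) and (47) of [4]) read

$$
\begin{aligned}
\frac{d^6\sigma^{\rm unpol}}{[d\omega]}&=N_0\!\int\!\frac{d\zeta}{\zeta}D(\zeta)\!\int\!\frac{dx}{x}\,G(x)H_{ii},\\
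\frac{d^6\Delta\sigma}{[d\omega]}&=N_0\!\int\!\frac{d\zeta}{\zeta}D(\zeta)\!\int\!\frac{dx}{x^2}\big[A\,\delta_{ij}\kappa_l+B(\delta_{il}\kappa_j+\delta_{jl}\kappa_i)\big]\partial_lH_{ij}.
\end{aligned}\tag{4}
$$

Here $G$ is the gluon density, $N_0=\alpha_{em}^2\alpha_se_c^2/(64\pi^2x_{bj}^2S_{ep}^2Q^2)$, and $\boldsymbol\kappa=2\pi M_N(-\sin\Phi_S,\cos\Phi_S)$. The derivative $\partial_l=\partial/\partial k_l$ is taken at fixed $z$ and lepton momenta, with the quark on shell.

We first evaluate $M_i$. Let $p_1$, $p_2$ be the quark and antiquark momenta, $xp$ the gluon momentum and $n_i$ the transverse unit vector along $i$. For photon polarization $e$, put $J=\bar u(p_1)\not e\,v(p_2)$. The two propagator denominators are $2xp\cdot p_1=\Delta/\bar z$ and $2xp\cdot p_2=\Delta/z$, so the Dirac equation gives

$$
M_i=\frac{2k_i}{\Delta}J+\frac{\bar u\not n_i\not p\not e\,v}{2p\cdot p_1}-\frac{\bar u\not e\not p\not n_i\,v}{2p\cdot p_2}.
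$$

Light-cone spinors, for which $\not p\,u$ and $\not p\,v$ do not depend on $\mathbf k$, satisfy $\partial_i\bar u=-\bar u\not n_i\not p/(2p\cdot p_1)$ and $\partial_iv=\not p\not n_iv/(2p\cdot p_2)$. Hence

$$
M_i=-\Delta\,\partial_i\,(J/\Delta).\tag{5}
$$

The leptonic tensor is $L^{\mu\nu}/Q^2=\sum_e e^\mu e^\nu$, summed over two vectors with time and transverse components

$$
(e_0,\mathbf e)=(\sinh\psi,\ \cosh\psi\,\hat{\mathbf l}),\qquad(0,\ \hat{\mathbf l}').
$$

The transverse unit vectors $\hat{\mathbf l}$ and $\hat{\mathbf l}'$ lie in and normal to the lepton plane. By current conservation, the time direction $(q+2x_{bj}p)/Q$ may be replaced by $2x_{bj}p/Q$. The spinor products of [12] then give, up to constant phases, $\sqrt{z\bar z}\,J/\Delta=g_1\pm ig_2$ for the two states of opposite helicities and $g_3$ for the two states of equal helicities, where

$$
g_1=\frac{(2z-1)\,\mathbf e\cdot\mathbf k+2z\bar zQe_0}{\Delta},\qquad g_2=\frac{\mathbf e\times\mathbf k}{\Delta},\qquad g_3=\frac{m|\mathbf e|}{\Delta}.\tag{6}
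$$

Thus ${\rm Re}\sum M_iM_j^*=2\Delta^2h_{ij}/(z\bar z)$, with $h_{ij}=\sum_{e,n}\partial_ig_n\,\partial_jg_n$.

We now do the $x$ integral in (4) before differentiating. Define

$$
{\cal C}[f]={\cal N}\int_{z_f}^1\frac{d\zeta}{\zeta}D(\zeta)\,z^2f(z,zq_T),\qquad {\cal N}=\frac{4Q^4N_0}{x_{bj}},\tag{7}
$$

and $u=h_{ii}/2$. The unpolarized cross section is ${\cal C}[xG\,u]$. The spin-dependent one is ${\cal C}[\hat\sigma]$, where $\hat\sigma$ is a total divergence,

$$
\hat\sigma=\partial_l\big(A\,u\,\kappa_l+B\,h_{lj}\kappa_j\big),\tag{8}
$$

and $A$, $B$ are evaluated at $x=x_{bj}\Delta/(z\bar zQ^2)$.

To evaluate (8), introduce the unit three-vector $\nu=(2\varepsilon\mathbf k,\ \varepsilon^2-k^2)/\Delta$. Take the axis $X$ along $\mathbf k$ and $Y$ normal to it, so that $\hat{\mathbf l}=(\cos\phi_h,\sin\phi_h)$. Then $\nu=(s,0,c)$, $t_X=(c,0,-s)$ and $t_Y=(0,1,0)$ are orthonormal, and

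$$
\partial_i\nu=\Omega\,t_i,\qquad \partial_l\partial_l\nu=-2\Omega^2\nu,\qquad\Omega=2\varepsilon/\Delta .\tag{9}
$$

Since $\mathbf k/\Delta=\nu_\perp/(2\varepsilon)$ and $1/\Delta=(1+\nu_3)/(2\varepsilon^2)$, each $g_n$ is linear in $\nu$ up to a constant. Therefore

$$
h_{ij}=\frac{R(\partial_i\nu,\partial_j\nu)}{4\varepsilon^2}=\frac{R(t_i,t_j)}{\Delta^2},
$$

where $R$ is a symmetric bilinear form that does not depend on $\mathbf k$. From (6), its components on the axes $X,Y,3$ are

$$
\begin{gathered}
R_{XX}=r_0-\tfrac12r_2\cos2\phi_h,\quad R_{YY}=r_0+\tfrac12r_2\cos2\phi_h,\quad R_{XY}=-\tfrac12r_2\sin2\phi_h,\\
R_{X3}=\frac{r_1\cos\phi_h}{2\varepsilon},\qquad R_{Y3}=\frac{r_1\sin\phi_h}{2\varepsilon},\qquad R_{33}=\frac{r_3}{\varepsilon^2},
\end{gathered}\tag{10}
$$

with

$$
\begin{aligned}
r_0&=(z^2+\bar z^2)(1+\cosh^2\psi),&r_1&=2z\bar z(2z-1)Q\sinh2\psi,\\
r_2&=4z\bar z\sinh^2\psi,&r_3&=4z^2\bar z^2Q^2\sinh^2\psi+m^2(1+\cosh^2\psi).
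\end{aligned}
$$

Using $2\Delta^2u={\rm tr}R-R(\nu,\nu)$ and (9), we find

$$
\partial_ju=-\frac{4k_j}{\Delta}u-\frac{\Omega}{\Delta^2}R(\nu,t_j),\qquad
\partial_lh_{lj}=\partial_ju-\frac{2\Omega}{\Delta^2}R(\nu,t_j).\tag{11}
$$

Let a dot denote $x\,d/dx$, so that $\partial_lA=2k_l\dot A/\Delta$. Define $T=A+B$ and

$$
U=\dot T-2T,\qquad V=A+3B,\qquad W=\dot B.\tag{12}
$$

Substituting (11) into (8) gives

$$
\begin{aligned}
\Delta^3\hat\sigma={}&\kappa_X\big[k(U+W)R(t_X,t_X)+k(U-W)R(t_Y,t_Y)-2\varepsilon VR(\nu,t_X)\big]\\
&+\kappa_Y\big[2kWR(t_X,t_Y)-2\varepsilon VR(\nu,t_Y)\big].
\end{aligned}\tag{13}
$$

The four quantities $A,B,\dot A,\dot B$ thus enter only through $U,V,W$.

We insert (10) and use $\varepsilon s=k(1+c)$, $ks=\varepsilon(1-c)$, $\kappa_X=-2\pi M_N\sin(\phi_h-\phi_S)$ and $\kappa_Y=2\pi M_N\cos(\phi_h-\phi_S)$. The result is ${\cal F}_i={\cal C}[f_i]$ with

$$
\begin{aligned}
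f_1&=-\lambda k\,\big\{r_0[2U-(1+c)Z]+2r_3Z/\Delta\big\},\\
f_2&=\lambda r_1\,(cZ-V),\\
f_3&=\lambda r_2k\,\big[W-\tfrac12(1+c)Z\big],\\
f_4&=-\lambda r_1\,[(1-c)W+cV],\\
f_5&=-\lambda r_2k\,[cW-(1+c)V],
\end{aligned}\tag{14}
$$

where $\lambda=2\pi M_N/\Delta^3$ and $Z=(1-c)(U+W)+2cV$. Likewise $u=u_1+u_2\cos\phi_h+u_3\cos2\phi_h$, with

$$
u_1=\frac{r_0(k^4+\varepsilon^4)+2r_3k^2}{\Delta^4},\qquad u_2=-\frac{r_1kc}{\Delta^3},\qquad u_3=\frac{r_2\varepsilon^2k^2}{\Delta^4}.\tag{15}
$$

In Eq. (1) of [1], the hard parts $\Delta\hat\sigma^{1},\dots,\Delta\hat\sigma^{4}$ multiply $\dot A-2A$, $\dot B-2B$, $A$ and $B$. If $U,V,W$ have coefficients $a_U,a_V,a_W$, these hard parts are $a_U$, $a_U+a_W$, $a_V$ and $3a_V+2a_W$. Every azimuthal structure therefore obeys

$$
\Delta\hat\sigma^4=3\Delta\hat\sigma^3+2(\Delta\hat\sigma^2-\Delta\hat\sigma^1).\tag{16}
$$

Published results for other processes provide a check. Up to a common factor and the sign absorbed into $B$, the hard parts for $p^\uparrow p\to DX$ (Eqs. (16) and (17) of [5]) are

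$$
\tilde t^2+\tilde u^2+4\mu_1-4\mu_2,\qquad\tilde t^2+\tilde u^2+8\mu_1-8\mu_2,\qquad8\mu_2-4\mu_1,\qquad16\mu_2-4\mu_1,
$$

where $\mu_1=m^2\tilde s$ and $\mu_2=m^4\tilde s^2/(\tilde t\tilde u)$. They satisfy (16). Moreover, the braces in $f_1$ reproduce all four at $Q=0$, up to a common factor, with $\tilde s=\Delta/(z\bar z)$, $\tilde t=-z\tilde s$ and $\tilde u=-\bar z\tilde s$.

The Drell-Yan hard parts [6] are proportional to

$$
\hat s^2+\hat u^2+2Q^2\hat t,\qquad \hat s^2+\hat u^2+4Q^2\hat t,\qquad-2Q^2(Q^2+\hat t),\qquad-2Q^2(3Q^2+\hat t),
$$

and also satisfy (16). Direct-photon and light-hadron production contain only $U$ [6,7]. So all these LO cross sections measure the same three combinations.

## 3 Relations among the SSAs and reconstruction of the correlation functions

Take $k>0$, $z\ne1/2$ and $\psi\ne0$, and put

$$
y_3=\frac{f_3}{\lambda r_2k},\qquad y_4=-\frac{f_4}{\lambda r_1},\qquad y_5=-\frac{f_5}{\lambda r_2k}.
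$$

The linear map $(V,W)\mapsto(y_4,y_5)$ in (14) has determinant $c^2+(1-c^2)=1$. Its inverse is

$$
V=c\,y_4-(1-c)\,y_5,\qquad W=(1+c)\,y_4+c\,y_5 .\tag{17}
$$

The formula for $f_3$ then gives

$$
Z=\frac{2(W-y_3)}{1+c},\qquad U=\frac{Z-2cV}{1-c}-W.\tag{18}
$$

Inserting (17) and (18) into the first two lines of (14) expresses $f_1$ and $f_2$ through $f_3,f_4,f_5$, with purely kinematic coefficients. For $f_2$ the relation can be written as

$$
k\varepsilon^2\tanh\psi\,\big[\Delta f_2+(\varepsilon^2-k^2)f_4\big]+(2z-1)Q\big[(\varepsilon^4-k^4)f_3+(\varepsilon^4+k^4)f_5\big]=0 .\tag{19}
$$

There are exactly two such linear relations at each point, since $U,V,W$ can be assigned independently there and are recovered by (17) and (18). If the beam energy is varied, the transverse and longitudinal parts of $f_1$ are predicted separately, which gives a third. These relations are analogues of the Lam-Tung relation [13].

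The correlation functions follow from $f_4$ and $f_5$ alone:

$$
B(x)=-\int_x^1\frac{dx'}{x'}\,W(x'),\qquad A(x)=V(x)-3B(x).\tag{20}
$$

Substituting into the definition of $U$ gives one further constraint,

$$
U=\dot V-2V-2W-4\int_x^1\frac{dx'}{x'}\,W(x').\tag{21}
$$

This list of constraints is complete. Suppose that five functions $f_i$ satisfy the two linear relations. Suppose also that the $U,V,W$ obtained from (17) and (18) depend only on $x$, vanish for $x\ge1$ and satisfy (21), with $W$ continuous and $V$ continuously differentiable. Then (20) defines functions $A$, $B$ whose combinations (12) are these $U,V,W$, so (14) reproduces all five $f_i$. The conditions are thus necessary and sufficient for a quark-level cross section to arise from the LO three-gluon mechanism.

We now pass to $D$ mesons, with $D(\zeta)$ known. Fix $x_{bj}$, $Q$, $S_{ep}$ and $q_T>0$. In the variables $-\ln\zeta$ and $-\ln z$, (7) is a one-sided convolution. Titchmarsh's theorem [14] states that if the convolution of two integrable functions vanishes on $(0,\tau)$, then they vanish almost everywhere on intervals $(0,\tau_1)$ and $(0,\tau_2)$ with $\tau_1+\tau_2\ge\tau$. Our assumption on $D$ forces $\tau_1=0$. Applied to the difference of two solutions, the theorem shows that ${\cal F}_i$ for $z_f\ge z_0$ determines $f_i$ for $z\ge z_0$.

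Along this line the gluon momentum fraction is

$$
x(z)=x_{bj}\left[1+\frac{z^2q_T^2+m^2}{z\bar zQ^2}\right].
$$

It diverges as $z\to1$, so it covers $[x_{\min},1]$, where $x_{\min}=\min_{z\ge z_0}x(z)$. Equation (17) gives $V$ and $W$ on this interval, using continuity at $z=1/2$, and (20) gives $A$ and $B$. We conclude:

*The structure functions ${\cal F}_4$ and ${\cal F}_5$ for $D$ and $\bar D$, at one value of $(x_{bj},Q,q_T)$ and for $z_f\ge z_0$, uniquely determine $O(x,x)$, $O(x,0)$, $N(x,x)$ and $N(x,0)$ on $[x_{\min},1]$. They thereby determine ${\cal F}_1$, ${\cal F}_2$ and ${\cal F}_3$ on the same line.*

Only data with $P_{h\perp}\ge z_0q_T$ are used. The interval cannot be enlarged, because these data do not depend on the functions below $x_{\min}$.

The linear relations can also be tested without deconvolution. At fixed $q_T$, (7) implies

$$
\int_0^1dz_f\,z_f^j\,{\cal F}_i={\cal N}D_j\int_0^1dz\,z^{j+2}f_i .\tag{22}
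$$

With $k=zq_T$, the coefficient of $f_i$ in (19) is a polynomial $\sum_{j=0}^5p_{ij}z^j$. Multiplying (19) by $z^{l+2}$ and integrating gives, for every $q_T$ and every integer $l\ge1$,

$$
\sum_{i=2}^5\sum_{j=0}^5\frac{p_{ij}}{D_{j+l}}\int_0^1dz_f\,z_f^{j+l}\,{\cal F}_i=0 .\tag{23}
$$

No gluonic function appears in (23). The relation for $f_1$ gives sum rules in the same way once its denominators are cleared.

## 4 Weighted SSAs in the $D$-meson production at EIC

The fragmentation function can be reduced to an overall constant by using weighted asymmetries of the type introduced in [15]. In terms of single harmonics,

$$
\begin{aligned}
\hat\sigma={}&f_1\sin(\phi_h-\phi_S)+\tfrac12(f_2+f_4)\sin(2\phi_h-\phi_S)+\tfrac12(f_3+f_5)\sin(3\phi_h-\phi_S)\\
&+\tfrac12(f_4-f_2)\sin\phi_S+\tfrac12(f_5-f_3)\sin(\phi_h+\phi_S).
\end{aligned}
$$

We write (8) as $\hat\sigma=\partial_l(Tu\,\kappa_l+B\tau_{lj}\kappa_j)$, where $\tau_{lj}=h_{lj}-u\delta_{lj}$ is symmetric and traceless. The vector in parentheses is continuously differentiable and has compact support in $\mathbf k$, so partial integration produces no boundary term.

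Set $\phi=0$ and consider, for $n=0,1,2,3$,

$$
w_n=k^n\sin(n\phi_h-\phi_S)={\rm Im}\big[e^{i\Phi_S}(k_1-ik_2)^n\big].
$$

Averaging over $\Phi_S$, denoted by a bar, gives

$$
\overline{\partial_lw_n\,\kappa_j}=-\pi M_N\,n\,k^{n-1}\big[\delta_{lj}\cos(n-1)\phi_h-\epsilon_{lj}\sin(n-1)\phi_h\big].
$$

Its contraction with $\tau_{lj}$ vanishes, so $B$ drops out at fixed $T$:

$$
\int d^2k\;\overline{w_n\hat\sigma}=2\pi M_N\,n\int d^2k\;k^{n-1}\cos[(n-1)\phi_h]\;T\,u .\tag{24}
$$

For the remaining weight $w=k\sin(\phi_h+\phi_S)$ we have $\overline{\partial_lw\,\kappa_j}=\pi M_N\,{\rm diag}(1,-1)$. This is traceless, so now $T$ drops out. The contraction selects

$$
h_{11}-h_{22}=(h_{XX}-h_{YY})\cos2\phi_h+2h_{XY}\sin2\phi_h,
$$

whose azimuthal average is $-r_2(1+c)^2/(4\Delta^2)=-r_2\varepsilon^4/\Delta^4$ by (10). Altogether, at each $z$,

$$
\begin{aligned}
\int dk^2\,(f_4-f_2)&=0,\\
\int dk^2\,k\,f_1&=4\pi M_N\int dk^2\,Tu_1,\\
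\int dk^2\,k^2(f_2+f_4)&=8\pi M_N\int dk^2\,k\,Tu_2,\\
\int dk^2\,k^3(f_3+f_5)&=12\pi M_N\int dk^2\,k^2Tu_3,\\
\int dk^2\,k\,(f_5-f_3)&=4\pi M_N\,r_2\,\varepsilon^4\int dk^2\,\frac{B}{\Delta^4}.
\end{aligned}\tag{25}
$$

The first line gives $\int dq_T^2\,({\cal F}_4-{\cal F}_2)=0$ at every $z_f$, for any fragmentation function. For the others, define

$$
\langle{\cal F}\rangle_n=\frac{1}{{\cal N}D_1}\int dz_f\,dq_T^2\;z_f\,q_T^n\,{\cal F}=\int dz\,dk^2\,z^{1-n}k^nf ,\tag{26}
$$

where the second form follows from (22).

We trade $k^2$ for $x$ by $dk^2=\Delta\,dx/x$ and introduce

$$
\xi=\frac{x_{bj}}x,\quad\rho=\frac{\xi m^2}{Q^2},\quad t=\frac1{z\bar z},\quad\eta=\frac{\varepsilon^2}\Delta=\xi+\rho t,\quad x_0=x_{bj}\Big(1+\frac{4m^2}{Q^2}\Big).
$$

At fixed $x>x_0$, the range of $z$ is $|2z-1|\le\beta$, where $\beta^2=(x-x_0)/(x-x_{bj})$. Using $1/\Delta=\xi t/Q^2$ and symmetrizing under $z\leftrightarrow\bar z$, we obtain

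$$
\begin{aligned}
\langle\sigma_1^U\rangle_0&=\frac1{Q^2}\int_{x_0}^1\frac{dx}x\,\xi K_1\;xG(x),\\
\langle{\cal F}_1\rangle_1&=\frac{8\pi M_N}{Q^2}\int_{x_0}^1\frac{dx}x\,\xi K_1\,T(x),\\
\langle{\cal F}_2+{\cal F}_4\rangle_2&=\frac{8\pi M_N}{Q}\sinh2\psi\int_{x_0}^1\frac{dx}x\,\xi K_2\,T(x),\\
\langle{\cal F}_3+{\cal F}_5\rangle_3&=24\pi M_N\sinh^2\psi\int_{x_0}^1\frac{dx}x\,K_3\,T(x),\\
\langle{\cal F}_5-{\cal F}_3\rangle_1&=\frac{16\pi M_N}{Q^2}\sinh^2\psi\int_{x_0}^1\frac{dx}x\,\xi K_B\,B(x).
\end{aligned}\tag{27}
$$

The kernels are $K_1=(1+\cosh^2\psi)K_T+\sinh^2\psi\,K_L$ and

$$
\begin{aligned}
K_T&=\tfrac12\int dz\,\big\{(t-2)[\eta^2+(1-\eta)^2]+2\rho t^2(1-\eta)\big\},&K_L&=4\xi\int dz\,(1-\eta),\\
K_2&=\int dz\,(t-4)(1-\eta)(2\eta-1),&K_3&=\int dz\,(t-2)\,\eta\,(1-\eta)^2,\\
K_B&=\int dz\,\eta^2 .
\end{aligned}\tag{28}
$$

With $L=\ln[(1+\beta)/(1-\beta)]$ we have $\int dz=\beta$, $\int dz\,t=2L$ and $\int dz\,t^2=2\beta(1-\xi)/\rho+4L$. Hence

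$$
\begin{aligned}
K_T&=\big[\xi^2+(1-\xi)^2+4\rho(1-\xi)-8\rho^2\big]L-\big[(1-2\xi)^2+4\rho(1-\xi)\big]\beta,\\
K_L&=4\xi(1-\xi)\beta-8\xi\rho L,\\
K_B&=\big[\xi^2+2\rho(1-\xi)\big]\beta+4\rho(\xi+\rho)L .
\end{aligned}\tag{29}
$$

As a check, $K_T$ and $K_L$ are the standard LO coefficient functions of the charm structure functions [16].

For light quarks, the role of $T$ in the weighted Sivers asymmetry is known from [9]. The $C$-even $T$ and $B$ are also known to be moments of transverse-momentum-dependent gluon distributions [17], which heavy-quark pair production can separate [18]. Equation (27) shows that a single observed meson suffices for the separation.

The second and fifth lines of (27) determine $T$ and $B$ uniquely. To see this, fix $Q$ and $S_{ep}$, vary $x_{bj}$, and substitute $z=(1+\beta v)/2$ with $|v|\le1$ in (28). Since $t=4/(1-\beta^2v^2)\ge4$ and $0<\eta\le1$, both $K_1$ and $K_B$ equal $\beta$ times a smooth positive function. Each of the two equations therefore has the form

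$$
F(x_0)=\int_{x_0}^1dx\,\sqrt{x-x_0}\;E(x_0,x)\,\varphi(x),
$$

with $\varphi=T$ or $B$, $E$ smooth and $E(x,x)>0$. One derivative in $x_0$ gives a generalized Abel equation, whose kernel is $(x-x_0)^{-1/2}$ times a smooth function that is nonzero on the diagonal. Such an equation reduces to a Volterra equation of the second kind and has at most one continuous solution [19].

Data at and above a given $x_{bj}$, at one beam energy, thus fix $T$, $B$ and $A=T-B$ on $[x_0,1]$. The third and fourth lines of (27) then become predictions. Even $D_1$ cancels from these predictions, because it multiplies all the measured moments equally.

The moments include small $P_{h\perp}$, where $m$ and $Q$ supply the hard scale. At fixed $z_f$ the weights are harmonic polynomials in $\mathbf P_{h\perp}$. By the mean-value property, the moments are unchanged by an azimuthally symmetric, spin-independent smearing of $\mathbf P_{h\perp}$, such as transverse momentum acquired in fragmentation.

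We finally apply these results to the models of [1]. The first two lines of (27) share the positive kernel $K_1$. For $G\ge0$, the ratio $\langle{\cal F}_1\rangle_1/\langle\sigma_1^U\rangle_0$ is therefore $8\pi M_N$ times an average of $T/(xG)$ over $[x_0,1]$. Model 1 has $A=B=0.004\,xG$, and so

$$
\frac{\langle{\cal F}_1\rangle_1}{\langle\sigma_1^U\rangle_0}=0.064\,\pi M_N\simeq0.19\ {\rm GeV}\tag{30}
$$

for all kinematics, gluon densities and charm masses. Model 2 has $A=B=0.001\sqrt x\,G$, and the ratio lies between $0.016\,\pi M_N$ and $0.016\,\pi M_N/\sqrt{x_0}$. For $m=1.5$ GeV and the three EIC settings of [1], $(Q,x_{bj})=(2.5\ {\rm GeV},0.01)$, $(4\ {\rm GeV},0.01)$ and $(4\ {\rm GeV},0.005)$, it is below $0.31$, $0.38$ and $0.54$ GeV, respectively.

Also, $t\ge4$ in (28) implies $0<K_B\le K_T$. Any model with $A=B\ge0$, not identically zero on $[x_0,1]$, therefore obeys

$$
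0<\frac{\langle{\cal F}_5-{\cal F}_3\rangle_1}{\langle{\cal F}_1\rangle_1}\le\frac{\sinh^2\psi}{1+\cosh^2\psi}.\tag{31}
$$

A violation of (31) would exclude this whole class, which contains both models of [1].

## 5 Conclusions

We have reduced the LO three-gluon contribution to $ep^\uparrow\to eDX$ to the three combinations (12) and found all the constraints on its quark-level structure functions. The two $\cos(\phi_h-\phi_S)$ structure functions determine the four correlation functions over the whole range of $x$ to which they are sensitive. The weighted asymmetries (27) give a second determination, which does not require the shape of the fragmentation function. The model estimates of [1] can thus be replaced by an extraction, together with tests such as (23) that hold for arbitrary correlation functions.

These statements hold at LO and at twist 3. We have not computed the $O(\alpha_s)$ or power corrections to them. Uniqueness also does not guarantee statistical precision, since the inversions amplify errors and ${\cal F}_4$ is small in the models of [1]. The precision attainable at EIC remains to be studied.
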